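\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hpar}{H^1_{\mathrm{par}}}

\begin{document}

\title{Hypergeometric supercongruences for newforms of weight 6, 8 and 10}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By expanding solutions of modular differential equations in Jacobi functions at the cusp, we prove supercongruences modulo $p^7$ and $p^9$ between truncated hypergeometric series and two non-CM newforms of weight $8$ and $10$, and we show that their Galois representations occur, up to twist, in hypergeometric motives. This answers a question of Au. The same argument proves his conjectured supercongruence modulo $p^6$ for $\eta(2\tau)^{12}$.
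\end{abstract}

\maketitle

\section*{Introduction}

A cusp form and a hypergeometric series occasionally share a motive. When they do, periods of the form have hypergeometric expressions, and truncations of the series agree with its Fourier coefficients modulo high powers of primes \cite{RRV1,RRV2,Zud}. For forms without complex multiplication (CM) this is rare, and it becomes rarer as the weight grows.

In weight $4$, the fourteen supercongruences modulo $p^3$ predicted by Rodriguez-Villegas were established by Long, Tu, Yui and Zudilin \cite{LTYZ}. In weight $6$, Mortenson conjectured a congruence modulo $p^5$ for the newform of level $8$, which Osburn, Straub and Zudilin \cite{OSZ} proved modulo $p^3$.

A second form of weight $6$ came out of Au's study of critical $L$-values and moments of the elliptic integral \cite{Au}. Applying Parseval's theorem to $\int_0^1K(m)^2K(1-m)^2\,\mathrm{d}m$, he found
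\[
L(\eta(2\tau)^{12},5)=\frac{\pi^6}{1024}\sum_{n\geq0}(4n+1)\frac{(\frac12)_n^8}{n!^8}.
\]
He conjectured a matching supercongruence modulo $p^6$, proposed that the Galois representation of this form is hypergeometric, and asked whether any example of weight $\geq7$ exists. We prove the conjecture and give examples of weight $8$ and $10$. Put
\[
g_6=\eta(2\tau)^{12},\qquad g_8=\eta(3\tau)^8E_4(3\tau)+6\sqrt{10}\,\eta(3\tau)^{16},\qquad g_{10}=\eta(2\tau)^{12}E_4(2\tau).
\]
These are newforms of weight $6,8,10$ on $\Gamma_0(4),\Gamma_0(9),\Gamma_0(4)$ respectively. None has CM, since $a_3(g_6)$, $a_2(g_8)$ and $a_3(g_{10})$ are non-zero.

\begin{theorem}[Supercongruences]\label{thm_cong}
Let $p$ be a prime.\\
(a) If $p\geq7$, then
\[
\sum_{n=0}^{p-1}(4n+1)\frac{(\frac12)_n^8}{n!^8}\equiv p\,a_p(g_6)\pmod{p^6}.
\]
(b) If $p\geq13$ and $p\equiv1\pmod3$, then
\[
\sum_{n=0}^{p-1}(6n+1)\frac{(\frac14)_n(\frac34)_n}{(\frac7{12})_n(\frac{13}{12})_n}\,\frac{(\frac13)_n^8}{n!^8}\equiv a_p(g_8)\pmod{p^7}.
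\]
(c) If $p\geq11$, then
\[
\sum_{n=0}^{p-1}(4n+1)\frac{(\frac13)_n(\frac23)_n}{(\frac56)_n(\frac76)_n}\,\frac{(\frac12)_n^{10}}{n!^{10}}\equiv a_p(g_{10})\pmod{p^9}.
\]
\end{theorem}

Part (a) is Au's conjecture. As far as we know, no congruence like (b) or (c) has previously been proved or conjectured for a non-CM form of weight greater than $6$.

Let $\KK=\Q(e^{2\pi i/12})$, with absolute Galois group $G_\KK$, and fix a prime $\ell$. For multisets $\mathbf a,\mathbf b\subset\frac1{12}\Z$ of the same size and disjoint modulo $\Z$, let $V(\mathbf a;\mathbf b)$ be the $\ell$-adic representation of $G_\KK$ attached to the hypergeometric motive with upper parameters $\mathbf a$, lower parameters $\mathbf b$ and argument $1$. Its definition is recalled in Section~5. The next theorem says that the three series contain the three forms. A superscript $(n)$ indicates multiplicity.

\begin{theorem}[Galois representations]\label{thm_gal}
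Let $\rho_k$ be the restriction to $G_\KK$ of the $\ell$-adic representation of $g_k$. After a twist by a character of $G_\KK$,\\
(a) $\rho_6$ is a subquotient of $V\big(\frac12^{(8)};1^{(8)}\big)$;\\
(b) $\rho_8$ is a subquotient of $V\big(\frac13^{(8)},\frac14,\frac34;\,1^{(8)},\frac1{12},\frac7{12}\big)$;\\
(c) $\rho_{10}$ is a subquotient of $V\big(\frac12^{(10)},\frac13,\frac23;\,1^{(10)},\frac16,\frac56\big)$.
\end{theorem}

We do not determine the twisting characters, which depend on how the motive is normalized.

Our starting point is Au's use of Parseval's theorem. We replace Legendre polynomials on an interval by formal solutions at the cusp of the Kaneko--Zagier equation \cite{KZ} and of its level $2$ analogue, and we replace the integral by a constant term. By itself this gives a congruence only modulo $p^{k/2}$ in weight $k$. The rest of the precision comes from deforming the two factors in Parseval's formula in opposite directions. To first order the hypergeometric sum does not change, and the change on the modular side is controlled by a $p$-adic Eisenstein series.

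Perturbing parameters by multiples of $p$ and expanding the $p$-adic gamma function is the method of Long and Ramakrishna \cite{Long,LR}. Recent work in weight $4$ includes that of Bao \cite{Bao1,Bao2} on very-well-poised series, the second paper treating series that arise from Fourier--Legendre expansions, and \cite{Ap}, where Fourier coefficients are identified by a formal residue calculation.

The article is arranged as follows. Section~1 illustrates Theorem~\ref{thm_cong} at small primes. Section~2 turns the truncated sums into constant terms, which differ from Fourier coefficients by two corrections. Section~3 evaluates the correction due to Eisenstein series. Section~4 evaluates the one due to gamma factors and completes the proof of Theorem~\ref{thm_cong}. Section~5 proves Theorem~\ref{thm_gal}.

\section{Some numerical examples}

In this section we write out the shortest sums. Nothing here is used later.

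\begin{example}
We have $g_{10}=q+228q^3-666q^5-6328q^7+\cdots$ and $a_{11}(g_{10})=-30420$. The first six terms of the series in (c) are
\[
1,\quad \frac1{2^7\cdot7},\quad \frac{3^{12}}{2^{23}\cdot7\cdot11\cdot13},\quad \frac{5^{10}}{2^{28}\cdot11\cdot17\cdot19},\quad \frac{5^9\,7^{10}}{2^{55}\cdot13\cdot19\cdot23},\quad \frac{3^{21}\,7^{12}}{2^{62}\cdot5\cdot17\cdot19\cdot23\cdot29\cdot31}.
\]
Two of them are not $11$-integral, yet their sum is congruent to $-30420$ modulo $11^9=2357947691$. The next five terms vanish modulo $11^9$.
\end{example}

\begin{example}
Some primes below the range of the theorem behave in the same way. For $p=5$ in (c), the first three terms add up to
\[
-666+5^9\cdot\frac{2867613}{2^{23}\cdot1001}.
\]
For $p=7$ in (b), where $a_7(g_8)=260$, the first three terms give
\[
1+\frac1{3^5\cdot13}+\frac{2^8}{3^{11}\cdot95}=260-7^7\cdot\frac{68804}{3^{11}\cdot1235}.
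\]
\end{example}

\begin{example}
The lower bounds on $p$ in (a) and (c) cannot be dropped. For $p=5$, congruence (a) holds only modulo $5^5$. For $p=7$, congruence (c) holds only modulo $7^8$.
\end{example}

\section{Reduction to a constant term}

The goal of this section is Theorem~\ref{thm_red}. We treat the three weights together. Let $k\in\{6,8,10\}$ and $r=k/2$, write $q=e^{2\pi i\tau}$ and $\eta_2(\tau)=\eta(2\tau)$, and fix the following data.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}\hline
k&\Gamma&z&C&\alpha&\beta&d&\iota&f&E\\ \hline
6&\Gamma_0(2)&\eta_2^{24}/\eta^{24}&-64&\frac14&\frac14&2&0&\eta^{12}&\eta^{16}/\eta_2^8\\ \hline
8&\SL&\eta^{24}/E_4^3&1728&\frac1{12}&\frac7{12}&3&1&\eta^8E_4&E_6\\ \hline
10&\SL&\eta^{24}/E_4^3&1728&\frac1{12}&\frac5{12}&2&0&\eta^{12}E_4&E_8\\ \hline
\end{array}
\]
Thus $f=\sum_{n\equiv1\,(d)}a_nq^{n/d}$ with $a_n=a_n(g_k)$, and $E=\sum_{m\geq0}e_mq^m$ is an Eisenstein series of weight $k-2$ on $\Gamma$ with $e_0=1$. Put $\kappa=(r-2)\alpha=\frac1{2d}$. The summands in Theorem~\ref{thm_cong} are
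\begin{equation}\label{An}
A_n=(2dn+1)\,\frac{(\kappa+\alpha)_n(\kappa+\beta)_n}{(1+\kappa-\alpha)_n(1+\kappa-\beta)_n}\,\frac{(2\kappa)_n^k}{n!^k}.
\end{equation}
The hypotheses on $p$ amount to $p>k$ and $p\equiv1\pmod d$. We assume them until the end of Section~4, and put
\[
h=\frac{p-1}d,\qquad \delta=-\frac pd,\qquad\text{so that}\quad h+\delta=-2\kappa .
\]

Let $x=Cz$, $\theta=x\frac{d}{dx}$, $D=q\frac d{dq}$ and $F={}_2F_1(\alpha,\frac12-\alpha;1;x)$. We use the classical parametrizations of Jacobi and Fricke (see \cite[\S5.4]{Zag}):
\[
F^4=\begin{cases}\eta^{16}/\eta_2^8,&k=6,\\ E_4,&k=8,10,\end{cases}\qquad\qquad D=\sqrt{1-x}\,F^2\,\theta ,
\]
and $\tau F$ is a second solution of the hypergeometric equation of $F$. For $\nu=0$ or $2\nu\notin\Z$, define the Jacobi function
\[
\psi_\nu=z^{\nu+\alpha}\,{}_2F_1\big(\nu+\alpha,\ \nu+\tfrac12-\alpha;\ 1+2\nu;\ x\big)=q^{\nu+\alpha}(1+O(q)).
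\]
It satisfies
\[
\mathcal D\psi_\nu=\nu^2\psi_\nu,\qquad \mathcal D=(\theta-\alpha)^2-x\,\theta\,(\theta+\tfrac12-2\alpha).
\]
We have $\psi_0=\eta_2^4/\eta^2$ for $k=6$ and $\psi_0=\eta^2$ otherwise, so in all cases
\begin{equation}\label{f_psi}
f=F^4\psi_0^{k-4}.
\end{equation}
We write $\CT$ for the coefficient of $q^0$ in a formal series.

\begin{lemma}\label{lem_orth}
Let $\phi_\nu=\psi_\nu/\psi_0$. If $2\nu\notin\Z$ and $\nu+\mu\in\Z$, then $\CT(F^4\phi_\nu\phi_\mu)$ is $1$ for $\nu+\mu=0$ and $0$ otherwise.
\end{lemma}

\begin{proof}
The first case is clear. The operator $\mathcal D$ kills $\psi_0$ and $\tau\psi_0$, so comparing leading coefficients gives $\mathcal D(\psi_0\phi)=\psi_0F^{-4}D^2\phi$. Hence $D^2\phi_\nu=\nu^2F^4\phi_\nu$, and
\[
(\nu^2-\mu^2)F^4\phi_\nu\phi_\mu=D(\phi_\mu D\phi_\nu-\phi_\nu D\phi_\mu)
\]
has no constant term. Finally $\nu\neq\mu$, because $2\nu\notin\Z$.
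\end{proof}

With a parameter $s$, consider the operator and its indicial polynomial
\[
L_s=D^r+s\big(E\,D+\tfrac12(DE)\big),\qquad P_s(t)=t^r+st .
\]
The next lemma is the reason why hypergeometric terms appear. Put
\[
W=F^k(1-x)^{(1-\iota)/2},\qquad \xi_\nu=z^{\nu+\alpha}\,{}_2F_1\big(\nu+\alpha,\ \nu+\tfrac12-\alpha-\iota;\ 2\nu;\ x\big).
\]

\begin{lemma}\label{lem_two}
For $2\nu\notin\Z$,
\[
\psi_0^{r-1}L_s(\psi_0^{1-r}\psi_\nu)=W\Big(P_s(\nu-\kappa)\,\xi_\nu+(-1)^rC\,\frac{(\nu+\alpha)(\nu+\beta)}{2\nu(2\nu+1)}\,P_s(-\nu-\kappa)\,\xi_{\nu+1}\Big).
\]
\end{lemma}

\begin{proof}
Let $\widetilde L=\psi_0^{r-1}\circ L_s\circ\psi_0^{1-r}$. We claim that
\begin{equation}\label{first_order}
\widetilde L\psi_\nu=W\cdot\big(a+b(1-x)^\iota\theta\big)\psi_\nu\qquad\text{for some }a,b\in\mathbb C[s,\nu^2].
\end{equation}

Suppose $k=8$ or $10$. The operator $L_s$ is $\SL$-covariant from weight $1-r$ to weight $1+r$. Indeed, for $D^r$ this is Bol's identity, and the other term is a multiple of the first Rankin--Cohen bracket with $E$. So $\widetilde L$ is covariant from weight $0$ to weight $k$. Divide it on the right by $F^4(\mathcal D-\nu^2)=\eta^2\circ D^2\circ\eta^{-2}-\nu^2E_4$, which is monic and covariant. The remainder $Y+XD$ is unique, hence covariant, and its coefficients are polynomials in $E_2,E_4,E_6,s,\nu^2$. Therefore $Y$ and $X$ are modular forms of weight $k$ and $k-2$. Both spaces are one-dimensional. As $D=(E_6/E_4)\theta$ and $1-x=E_6^2/E_4^3$, we obtain \eqref{first_order}.

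Suppose $k=6$. By Clausen's formula, $(\theta-\frac12)^3-x\theta^3$ kills $\psi_0^2$, $\tau\psi_0^2$ and $\tau^2\psi_0^2$. Also $ED+\frac12(DE)=F^2\circ D\circ F^2$. Hence
\[
W^{-1}\widetilde L=(\theta-\tfrac12)^3-x\theta^3+s(\theta-\tfrac12)=(\theta-1)\mathcal D+\tfrac1{16}(3\theta-1)+s(\theta-\tfrac12),
\]
which gives \eqref{first_order} again.

The leading terms in \eqref{first_order} show that $a+b(\alpha+\nu)=P_s(\nu-\kappa)$. Since $a$ and $b$ are even in $\nu$, also $a+b(\alpha-\nu)=P_s(-\nu-\kappa)$. With $\Lambda_\pm=(1-x)^\iota\theta-\alpha\pm\nu$, it follows that
\[
a+b(1-x)^\iota\theta=\frac{P_s(\nu-\kappa)\Lambda_+-P_s(-\nu-\kappa)\Lambda_-}{2\nu}.
\]
It remains to apply the contiguous relations
\[
\Lambda_+\psi_\nu=2\nu\,\xi_\nu,\qquad \Lambda_-\psi_\nu=(-1)^\iota C\,\frac{(\nu+\alpha)(\nu+\beta)}{2\nu+1}\,\xi_{\nu+1},
\]
which are checked by comparing coefficients of powers of $x$, and to note that $(-1)^{\iota+1}=(-1)^r$.
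\end{proof}

From now on $s$ is a formal variable. Put
\[
c_s(\nu)=(-1)^{r+1}C\,\frac{(\nu+\alpha)(\nu+\beta)}{2\nu(2\nu+1)}\,\frac{P_s(-\nu-\kappa)}{P_s(\nu+1-\kappa)},
\]
and for $\epsilon\in\{0,\delta\}$ define a series with coefficients in $\Q[[s]]$ by
\[
v_{s,\epsilon}=\psi_0^{1-r}\sum_{n\geq0}b_n(s,\epsilon)\,\psi_{\kappa+\epsilon+n}=q^\epsilon(1+O(q)),\qquad b_n(s,\epsilon)=\prod_{i=0}^{n-1}c_s(\kappa+\epsilon+i).
\]
When $L_s$ is applied, the sum telescopes by Lemma~\ref{lem_two}, leaving
\begin{equation}\label{inhom}
L_sv_{s,\epsilon}=P_s(\epsilon)\,\psi_0^{1-r}W\xi_{\kappa+\epsilon}.
\end{equation}
Here is our version of Parseval's formula.

\begin{proposition}\label{prop_pars}
We have $\CT(f\,v_{s,0}\,v_{-s,\delta})\equiv\lambda(s)\sum_{n=0}^hA_n\pmod{s^2}$, where
\begin{equation}\label{lambda}
\lambda(s)=\big((-1)^{r+1}C\big)^h\,\frac{(1+\kappa-\alpha)_h(1+\kappa-\beta)_h}{(1+2\kappa)_{2h}}\prod_{m=1}^h\frac{P_{-s}(m)}{P_{-s}(m+\delta)}.
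\end{equation}
\end{proposition}

\begin{proof}
Note that $(\kappa+n)+(\kappa+\delta+m)=n+m-h$. By \eqref{f_psi} and Lemma~\ref{lem_orth}, the constant term is $\sum_{n=0}^ht_n$ with $t_n=b_n(s,0)\,b_{h-n}(-s,\delta)$. The first term is $t_0=\prod_{n=0}^{h-1}c_{-s}(-\kappa-n-1)=\lambda(s)$. For $\nu=\kappa+n$ we have
\[
\frac{t_{n+1}}{t_n}=\frac{c_s(\nu)}{c_{-s}(-\nu-1)}=\frac{\nu+1}{\nu}\cdot\frac{(\nu+\alpha)(\nu+\beta)}{(\nu+1-\alpha)(\nu+1-\beta)}\cdot\frac{(P_sP_{-s})(-n-2\kappa)}{(P_sP_{-s})(n+1)} .
\]
Since $P_s(t)P_{-s}(t)=t^k-s^2t^2$, this is $A_{n+1}/A_n$ modulo $s^2$.
\end{proof}

We now compute the same constant term from the differential equation. Put
\begin{equation}\label{T}
T=\sum_{m=1}^h\frac{e_m}{m^{k-3}}\,R(m)\,a_{p-dm},\qquad
R(m)=\begin{cases}1,&k=6,\\ 2(m-\delta),&k=8,\\ 3m^2-5\delta m+5\delta^2,&k=10.\end{cases}
\end{equation}

\begin{theorem}\label{thm_red}
\[
\big(\lambda(0)+\delta^{r-1}\lambda'(0)\big)\sum_{n=0}^hA_n\equiv a_p-\frac{\delta^r}2\,T\pmod{p^{k-1}}.
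\]
\end{theorem}

\begin{proof}
By \eqref{inhom}, $L_sv_{s,0}=0$, so
\begin{equation}\label{v0}
v_{s,0}=1-\frac s2\sum_{m\geq1}\frac{e_m}{m^{r-1}}q^m+O(s^2).
\end{equation}
Write $v_{-s,\delta}=q^\delta\sum_m w_m(s)q^m$, with $w_0=1$, and $\psi_0^{1-r}W\xi_{\kappa+\delta}=q^\delta\sum_m y_mq^m$. The lower parameter of $\xi_{\kappa+\delta}$ is $\frac1d+2\delta$, and $m!\,(\frac1d+2\delta)_m$ is a $p$-adic unit for $m\leq h$. Hence $y_m\in\Z_p$ for $m\leq h$. Equation \eqref{inhom} reads
\[
(m+\delta)^rw_m(s)-s\sum_{i=0}^me_i\big(m-\tfrac i2+\delta\big)w_{m-i}(s)=(\delta^r-s\delta)\,y_m .
\]
For $1\leq m\leq h$, its terms of order $0$ and $1$ in $s$ give
\[
w_m(0)=\frac{\delta^ry_m}{(m+\delta)^r}\equiv0,\qquad w_m'(0)\equiv\frac{e_m(\frac m2+\delta)-\delta y_m}{(m+\delta)^r}\pmod{p^r}.
\]
The numbers $y_m$ therefore cancel in the combination
\[
w_m(0)+\delta^{r-1}w_m'(0)\equiv\frac{\delta^{r-1}e_m}{2}\cdot\frac{m+2\delta}{(m+\delta)^r}\pmod{p^{k-1}}.
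\]
Apply the functional $\varphi\mapsto\varphi(0)+\delta^{r-1}\varphi'(0)$ to Proposition~\ref{prop_pars} and use \eqref{v0}. The left side of the theorem is then congruent modulo $p^{k-1}$ to
\[
a_p-\frac{\delta^{r-1}}2\sum_{m=1}^he_m\,a_{p-dm}\Big(\frac1{m^{r-1}}-\frac{m+2\delta}{(m+\delta)^r}\Big).
\]
Modulo $t^r$, the series $1-(1+2t)(1+t)^{-r}$ equals $t$, $2t-2t^2$ and $3t-5t^2+5t^3$ for $r=3,4,5$ respectively. Taking $t=\delta/m$, the last bracket is $\delta\,m^{3-k}R(m)$ modulo $p^r$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem_two} stops at $k=10$, because the space of modular forms of weight $12$ has dimension two. Behind the lemma is the fact that the third and fourth symmetric powers of the standard local system on the $j$-line are rigid. They belong to the even and odd families of Simpson \cite{Sim}.
\end{remark}

\section{Contribution from Eisenstein series}

For an even integer $l\neq0$, let $\zeta_p(1-l)$ be the $p$-adic limit of $-B_n/n$, where $n\to\infty$ tends to $l$ in $\Z_p\times\Z/(p-1)\Z$. It lies in $\Z_p$ unless $p-1$ divides $l$. Put
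\begin{equation}\label{gamma}
\gamma=4,\ 252,\ 600\qquad\text{for }k=6,\ 8,\ 10\text{ respectively}.
\end{equation}
This section evaluates the sum $T$ of \eqref{T}.

\begin{theorem}\label{thm_eis}
\[
a_p-\frac{\delta^r}2\,T\equiv a_p\big(1+\gamma\,\zeta_p(k-3)\,\delta^{k-3}\big)\pmod{p^{k-1}}.
\]
\end{theorem}

We recall some facts from Serre \cite[\S1.6, \S4]{Ser}. Let
\[
G_l^*=\tfrac12\zeta_p(1-l)+\sum_{m\geq1}\sigma^*_{l-1}(m)q^m,\qquad \sigma^*_{l-1}(m)=\sum_{t\mid m,\ p\nmid t}t^{l-1}.
\]
For $l\geq4$ this equals $G_l(\tau)-p^{l-1}G_l(p\tau)$, where $G_l=-\frac{B_l}{2l}E_l$. When $p-1$ divides $l$, let $E_l^*$ be the multiple of $G_l^*$ with constant term $1$, and put $E_0^*=1$. As such $l$ tend to $0$ $p$-adically, $l\,\zeta_p(1-l)\to-(1-\frac1p)$.

Write $\nabla X_i=X_{i+1}-X_i$. Call a sequence $(X_i)_{i\geq0}$ in $\Z_p[[q]]$ a \emph{Kummer sequence} if $\nabla^nX_i\equiv0\pmod{p^n}$ for all $n$ and $i$. Kummer sequences form a ring. Because their coefficients are Iwasawa functions of the weight, $E^*_{i(p-1)}$ is a Kummer sequence, and so is $G^*_{l+i(p-1)}$ when $p-1\nmid l$. The same holds for $H^{-i}$, where $H=E_{p-1}\equiv1\pmod p$.

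To keep track of poles at supersingular points we use expansions of the kind introduced by Katz \cite{Kat1}. For $\Gamma'=\SL$ or $\Gamma_0(2)$, let $\mathcal F_l^j(\Gamma')$ be the set of finite sums
\[
\sum_{n\geq0}p^n\,u_n\,H^{-n-j},
\]
where $u_n$ is a modular form of weight $l+(n+j)(p-1)$ on $\Gamma'$ with $p$-integral rational coefficients. Clearly $\mathcal F_l^j\,\mathcal F_{l'}^{j'}\subset\mathcal F_{l+l'}^{j+j'}$. We have $H(2\tau)/H(\tau)=1+puH^{-1}$ for a $p$-integral form $u$ on $\Gamma_0(2)$. Hence, modulo $p^4$, the substitution $\tau\mapsto2\tau$ sends $\mathcal F_l^j(\SL)$ into $\mathcal F_l^j(\Gamma_0(2))$.

\begin{lemma}\label{lem_katz}
(a) There is $\mathcal E\in\mathcal F^1_{4-k}(\Gamma)$ such that
\[
\mathcal E\equiv\varepsilon_0+\sum_{m=1}^{p-1}\frac{e_m}{m^{k-3}}q^m\pmod{(p^4,q^p)},
\]
where $\varepsilon_0$ is congruent modulo $p^3$ to $8\zeta_p(3)$, $-252\zeta_p(5)$, $240\zeta_p(7)$ for $k=6,8,10$ respectively.\\
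(b) Let $\omega_0=\eta^4/\eta_2^8$, $\omega_1=\eta^{-8}$ and $\omega_2=\eta^{-12}$, so that $\omega_j$ has weight $-2j-2$. Then
\[
\omega_j(p\tau)\equiv\omega_j(\tau)^p\,H^{2j+2}\,U_j\pmod{p^4},
\]
with $U_0\in\mathcal F_0^0(\Gamma_0(2))$ and $U_1,U_2\in\mathcal F_0^0(\SL)$.
\end{lemma}

\begin{proof}
(a) Put $l_i=4-k+i(p-1)$ and $X_i=G^*_{l_i}H^{-i}$. This is a Kummer sequence, since $0<k-4<p-1$. Newton's formula gives
\[
G^*_{4-k}=X_0\equiv\sum_{n=0}^3(-1)^n\nabla^nX_1\pmod{p^4}.
\]
For $i\geq1$ we have $l_i\geq4$, so replacing $G^*_{l_i}$ by $G_{l_i}$ changes $X_i$ by an element of $p^3\Z_p[[q^p]]+p^4\Z_p[[q]]$. After this replacement, $H^{n+1}\nabla^nX_1$ is a modular form of weight $l_{n+1}$, and it is still divisible by $p^n$ for $n\leq3$. We obtain an element of $\mathcal F^1_{4-k}(\SL)$ which agrees with $G^*_{4-k}$ modulo $(p^4,q^p)$, up to a constant divisible by $p^3$.

The series required in (a) are $480\,G^*_{-6}$ for $k=10$ and $-504\,G^*_{-4}$ for $k=8$. For $k=6$ we have $15E=16E_4(2\tau)-E_4(\tau)$, and the required series is $32\,G^*_{-2}(2\tau)-16\,G^*_{-2}(\tau)$.

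(b) Take the Kummer sequence $X_i=E^*_{i(p-1)}H^{-i}=\sum_n\binom in\nabla^nX_0$. Letting $i\to0$ $p$-adically in $(X_i-1)/i$ gives
\[
\sum_{n\geq1}\frac{(-1)^{n-1}}n\nabla^nX_0=-2p\sum_{m\geq1}\sigma^*_{-1}(m)q^m-\log H=\log\frac{\eta(\tau)^{2p}}{\eta(p\tau)^2H}.
\]
Call this series $\Theta$. The terms with $n\geq4$ vanish modulo $p^4$, and $E^*_{i(p-1)}\equiv E_{i(p-1)}\pmod{p^4}$. So $\Theta$ is divisible by $p$ and congruent modulo $p^4$ to an element of $\mathcal F^0_0(\SL)$. Every integral power of $e^\Theta$ is therefore congruent to such an element as well. The claim follows from $\eta(p\tau)^{-2}=\eta(\tau)^{-2p}He^\Theta$ and from the same identity at $2\tau$.
\end{proof}

The Rankin--Cohen brackets \cite[\S5.2]{Zag} of $f$ and $\mathcal E$, which have weights $k$ and $4-k$, are meromorphic modular forms. We need
\begin{align*}
[f,\mathcal E]_0&=f\mathcal E&&(k=6,10),\\
[f,\mathcal E]_1&=8f\,D\mathcal E+4\,\mathcal E\,Df&&(k=8),\\
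[f,\mathcal E]_2&=55f\,D^2\mathcal E+55\,Df\,D\mathcal E+15\,\mathcal E\,D^2f&&(k=10).
\end{align*}
The bracket $[f,\mathcal E]_j$ has weight $4+2j$. Let $T_j$ be its coefficient of $q^{p/d}$.

\begin{lemma}\label{lem_van}
In these four cases, $T_j\equiv0\pmod{p^{j+2}}$.
\end{lemma}

\begin{proof}
We work on $\Gamma_0(2)$ if $j=0$ and on $\SL$ otherwise. In each case $\omega_j(p\tau)=q^{-p/d}(1+O(q^p))$, so
\[
T_j=\CT\big([f,\mathcal E]_j\,\omega_j(p\tau)\big).
\]
The bracket is a finite sum $\sum_np^nf_nH^{-n-1-j}$, where the $f_n$ are $p$-integral cusp forms with the multiplier of $f$. By Lemma~\ref{lem_katz}(b),
\[
T_j\equiv\sum_{n\geq0}p^n\CT\big(\omega_j^p\,\tilde f_n\,H^{j+1-n}\big)\pmod{p^4},
\]
with cusp forms $\tilde f_n$ of the same kind. Each form inside $\CT$ has weight $2$, and its multiplier is trivial because $p\equiv1\pmod d$. For $n\leq j+1$ it is holomorphic on the upper half-plane. When $j=0$ it also vanishes at the cusp $0$, where $\omega_0$ is holomorphic. By the residue theorem its constant term is zero. The remaining terms are divisible by $p^{j+2}$.
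\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_eis}]
In $T_j$, the term $q^m$ of $\mathcal E$ is paired with the term $a_{p-dm}q^{-\delta-m}$ of $f$. The brackets of order $0,1,2$ multiply this pair by
\[
1,\qquad 4(m-\delta),\qquad 5(3m^2-5\delta m+3\delta^2)
\]
respectively. So for $k=6,8,10$ the number $T+\varepsilon_0R(0)a_p$ is congruent modulo $p^4$ to $T_0$, to $\frac12T_1$ and to $\frac15T_2+2\delta^2T_0$ respectively. By Lemma~\ref{lem_van} it vanishes modulo $p^{r-1}$. Finally $\frac12\delta^r\varepsilon_0R(0)\equiv\gamma\,\zeta_p(k-3)\delta^{k-3}\pmod{p^{k-1}}$.
\end{proof}

\section{Contribution from gamma factors}

We now show that the product \eqref{lambda} produces exactly the factor found in Theorem~\ref{thm_eis}. Put $\lambda_0=p\lambda(0)$ for $k=6$ and $\lambda_0=\lambda(0)$ for $k=8,10$, and put $\lambda_1=\delta^{r-1}\lambda'(0)/\lambda(0)$.

\begin{theorem}\label{thm_gam}
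\[
\lambda_0(1+\lambda_1)\equiv1+\gamma\,\zeta_p(k-3)\,\delta^{k-3}\pmod{p^{k-1}}.
\]
\end{theorem}

We use standard properties of Morita's function $\Gamma_p$ \cite[\S\S11.5--11.6]{Coh}. For $a\in\Z_p$ and $t\in p\Z_p$,
\begin{equation}\label{taylor}
\log\Gamma_p(a+t)=\log\Gamma_p(a)+\sum_{j\geq1}Z_j(a)\frac{(-t)^j}j,
\end{equation}
where for $j\geq2$
\[
Z_j(a)=\frac1{j-1}\lim_{N\to\infty}p^{-N}\sum_{0\leq n<p^N,\ p\nmid a+n}(a+n)^{1-j}.
\]
For such $j$ we have $Z_j(a)-Z_j(a+1)=a^{-j}$ when $a$ is a unit. Moreover $Z_j(0)=Z_j(1)=\zeta_p(j)$, if we put $\zeta_p(j)=0$ for even $j$. The number $Z_j(a)$ lies in $\Z_p$ for $j<p$, and $p(j-1)Z_j(a)\in\Z_p$ always. Since $p>k$, all terms of \eqref{taylor} with $j\geq k-1$ vanish modulo $p^{k-1}$.

The reflection and multiplication formulas read
\[
\log\Gamma_p(1-a)=-\log\Gamma_p(a),\qquad \sum_{i=0}^{d-1}\log\Gamma_p\big(t+\tfrac id\big)=\log\Gamma_p(dt)-\big(1-\tfrac1p\big)dt\log d .
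\]
Abbreviate $Z_j=Z_j(1-\frac1d)$. For $d=2,3$ these formulas give
\begin{equation}\label{Zvalues}
\delta\,(Z_1-Z_1(0))=-\frac{dh}{d-1}\log d,\qquad Z_j=\frac{d^j-1}{d-1}\,\zeta_p(j)\quad(j\geq3\text{ odd}),
\end{equation}
and $Z_j=0$ for even $j$ if $d=2$.

\begin{proof}[Proof of Theorem~\ref{thm_gam}]
Let $\Pi(t)=(1+t)_h/h!$. We simplify \eqref{lambda} at $s=0$ using $(a)_n=(-1)^n(1-a-n)_n$ and, for $k=6,8,10$ respectively,
\[
(\tfrac32)_{2h}=p\,(\tfrac12)_h(1-\delta)_h,\qquad 64^h(\tfrac7{12})_h(\tfrac{13}{12})_h=\frac{(\frac43)_{4h}}{(\frac23)_{2h}},\qquad 27^h(\tfrac56)_h(\tfrac76)_h=\frac{(\frac32)_{3h}}{(\frac12)_h}.
\]
As $h$ is even for $k=8$, the result is
\[
\lambda_0=\frac{64^h}{\Pi(\delta)^4\,\Pi(-\delta)}\ \ (k=6),\qquad
\lambda_0=\frac{27^h\,(1+4\delta)_{2h}}{(1+2\delta)_{2h}\,\Pi(\delta)^4}\ \ (k=8),\qquad
\lambda_0=\frac{64^h\,\Pi(3\delta)}{\Pi(\delta)^6}\ \ (k=10).
\]
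In each case $\lambda_0\equiv1\pmod p$, so $\lambda_0=\exp(\log\lambda_0)$. For $t\in p\Z_p$ and $n<p$ we have
\[
\log(1+t)_n=\log\Gamma_p(1+n+t)-\log\Gamma_p(t).
\]
Here $1+h=1-\frac1d-\delta$, and $1+2h=\frac13-2\delta$ if $d=3$. For $d=2$, equations \eqref{taylor} and \eqref{Zvalues} therefore give
\[
\log\Pi(n\delta)=2nh\log2+\sum_{j\geq3\text{ odd}}\Big(n^j-(2^j-1)\big((n-1)^j+1\big)\Big)\zeta_p(j)\frac{\delta^j}j\qquad(n\in\Z).
\]
The multiples of $\log2$ cancel in $\log\lambda_0$. For $k=8$, the linear terms cancel $h\log27$ in the same way, and
\[
\log\lambda_0=\sum_{j\geq2}\Big((4-2^j)Z_j+(4^j-2^j-4)\zeta_p(j)\Big)\frac{\delta^j}j .
\]
Next, by \eqref{lambda} and the derivatives of \eqref{taylor},
\begin{align*}
\lambda_1&=\delta^{r-1}\sum_{m=1}^h\big((m+\delta)^{1-r}-m^{1-r}\big)\\
&=\delta^{r-1}\Big(Z_{r-1}(1+\delta)-Z_{r-1}(1)+Z_{r-1}\big(1-\tfrac1d-\delta\big)-Z_{r-1}\big(1-\tfrac1d\big)\Big)\\
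&=\sum_{j\geq r}\binom{j-1}{r-2}\big(Z_j+(-1)^r\zeta_p(j)\big)\delta^j .
\end{align*}
Inserting \eqref{Zvalues}, we find the following values modulo $p^{k-1}$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}\hline
k&\log\lambda_0&\lambda_1\\ \hline
6&-8\,\zeta_p(3)\delta^3&12\,\zeta_p(3)\delta^3\\ \hline
8&-3Z_4\delta^4-480\,\zeta_p(5)\delta^5-10Z_6\delta^6&3Z_4\delta^4+732\,\zeta_p(5)\delta^5+10Z_6\delta^6\\ \hline
10&-120\,\zeta_p(5)\delta^5-1920\,\zeta_p(7)\delta^7&120\,\zeta_p(5)\delta^5+2520\,\zeta_p(7)\delta^7\\ \hline
\end{array}
\]
All entries are divisible by $p^r$. Hence $\lambda_0(1+\lambda_1)\equiv1+\log\lambda_0+\lambda_1\pmod{p^{k-1}}$, and adding the two columns gives \eqref{gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cong}]
Combine Theorems~\ref{thm_red}, \ref{thm_eis} and \ref{thm_gam}, and cancel the unit $1+\gamma\zeta_p(k-3)\delta^{k-3}$. This gives $\sum_{n=0}^hA_n\equiv a_p\pmod{p^{k-1}}$ for $k=8,10$, and $p^{-1}\sum_{n=0}^hA_n\equiv a_p\pmod{p^5}$ for $k=6$.

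It remains to discard the terms with $h<n<p$. For these, $p$ divides $(\frac1d)_n/n!$, which settles $k=6$. For $k=8$ and $10$, consider the first quotient in \eqref{An}. Its numerator is divisible by $p$. Up to a $p$-adic unit its denominator is $\prod_{i=1}^{2n}(6i+1)$ for $k=8$ and $\prod_{i=1}^n(6i-1)(6i+1)$ for $k=10$. The only multiples of $p$ that can occur among these factors are $p,7p$ in the first case and $p,5p$ in the second. So $A_n$ has valuation at least $k+1-2=k-1$.
\end{proof}

\section{Galois representations}

\subsection{Preliminaries on convolution}
Fix an isomorphism $\overline\Q_\ell\cong\mathbb C$. A \emph{sheaf} will be a lisse $\overline\Q_\ell$-sheaf on a dense open subset $j:U\hookrightarrow\mathbb P^1_\KK$ that spreads out over a ring of $S$-integers and is pure. Put $\Hpar(\mathcal A)=H^1(\mathbb P^1_{\overline\KK},j_*\mathcal A)$. A geometrically irreducible sheaf is determined by its complex local system up to a character of $G_\KK$, and we ignore such twists. We write $[e]_n$ for a Jordan block of size $n$ with eigenvalue $\exp(2\pi ie)$, and call $e\in\Q/\Z$ its exponent.

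We need the following facts about hypergeometric sheaves \cite[\S\S2--3]{BH}, \cite[Chap.~8]{Kat2}.

The sheaf $\mathcal H(\mathbf a;\mathbf b)$ is lisse outside $\{0,1,\infty\}$ and has a pseudo-reflection at $1$. It has exponents $-\mathbf b$ at $0$ and $\mathbf a$ at $\infty$, with one Jordan block for each distinct exponent. For disjoint $\mathbf a$ and $\mathbf b$, any local system with these local monodromies is irreducible and isomorphic to that of $\mathcal H(\mathbf a;\mathbf b)$. By definition, $V(\mathbf a;\mathbf b)$ is the stalk of $j_*\mathcal H(\mathbf a;\mathbf b)$ at $1$. Its Frobenius traces are finite field hypergeometric sums. It does not change when all parameters are shifted by the same amount. Taking unions of parameters corresponds to multiplicative convolution, so that
\begin{equation}\label{conv}
V(\mathbf a_1\cup\mathbf a_2;\mathbf b_1\cup\mathbf b_2)=H^1_c\big(\mathbb G_{m,\overline\KK},\ j_*\mathcal H(\mathbf a_1;\mathbf b_1)\otimes\mathrm{inv}^*j_*\mathcal H(\mathbf a_2;\mathbf b_2)\big),\qquad \mathrm{inv}(t)=1/t .
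\end{equation}

We also need Katz's middle convolution $\MC_\mu$, for $\mu\in\frac1{12}\Z\setminus\Z$ \cite[Chaps.~2, 6, 8]{Kat3}. It sends a geometrically irreducible sheaf of rank $\geq2$ and weight $w$ to a geometrically irreducible non-constant sheaf of weight $w+1$. The new rank is the sum of $\operatorname{rank}(M-1)$ over the local monodromies $M$ at finite points, minus the number of blocks of exponent $\mu$ at $\infty$. The blocks change as follows.
\begin{itemize}
\item At a finite point, $[0]_n$ becomes $[\mu]_{n-1}$, $[-\mu]_n$ becomes $[0]_{n+1}$, and any other $[e]_n$ becomes $[e+\mu]_n$. The remaining blocks are $[0]_1$.
\item At $\infty$, $[\mu]_n$ becomes $[0]_{n-1}$, $[0]_n$ becomes $[-\mu]_{n+1}$, and any other $[e]_n$ becomes $[e-\mu]_n$. The remaining blocks are $[-\mu]_1$.
\end{itemize}
Parseval's formula now takes the following shape.

\begin{lemma}\label{lem_mc}
Let $\mathcal A,\mathcal B$ be geometrically irreducible sheaves of rank $\geq2$. Then $\Hpar(\MC_\mu\mathcal A\otimes\MC_{-\mu}\mathcal B)$ and $\Hpar(\mathcal A\otimes\mathcal B)(-1)$ have the same semisimplification.
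\end{lemma}

\begin{proof}
Let $w_1,w_2$ be the weights of $\mathcal A,\mathcal B$, and put $w=w_1+w_2$. Take a finite extension $\mathbb F_Q$ of the residue field at a good prime. Let $a,b$ be the trace functions of $j_*\mathcal A,j_*\mathcal B$ on $\mathbb F_Q$, and let $\chi$ be the multiplicative character attached to $\mu$. The sum $\sum_y\chi(y-u)\overline\chi(y-v)$ equals $Q-1$ for $u=v$ and $-1$ otherwise. With $*$ denoting additive convolution, it follows that
\[
\sum_y(a*\chi)(y)\,(b*\overline\chi)(y)=Q\sum_ua(u)b(u)-\sum_ua(u)\sum_vb(v).
\]
Expand both sides by the trace formula and compare the Frobenius eigenvalues of weight $w+3$, using \cite{Del2}.

On the right these are the eigenvalues on $\Hpar(\mathcal A\otimes\mathcal B)(-1)$. On the left, $-a*\chi$ is generically the trace function of an extension of $\MC_\mu\mathcal A$ by a geometrically constant sheaf of weights $\leq w_1$, which comes from inertia invariants at $\infty$. The same holds for $\mathcal B$. These constant pieces and the finitely many singular points contribute only weights $\leq w+2$. So the eigenvalues of weight $w+3$ are those on $\Hpar(\MC_\mu\mathcal A\otimes\MC_{-\mu}\mathcal B)$. The lemma follows from Chebotarev's theorem.
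\end{proof}

\subsection{From modular to hypergeometric sheaves}
We keep the notation of Section~2 and use the coordinate $y=1/x$. The solutions $\psi_0,\tau\psi_0$ of $\mathcal D\psi=0$ form the local system of a sheaf $\mathcal V$ of rank two, which is a Kummer twist of the first cohomology of a family of elliptic curves. Its exponents are $0,\frac12-2\alpha$ at $y=0$ and $0,\frac12$ at $y=1$, and its monodromy at $\infty$ is $[\alpha]_2$. Let $\mathcal L$ and $\mathcal K_\mu$ be the Kummer sheaves of $y^{2\alpha-1/2}(1-y)^{-1/2}$ and $(1-y)^\mu$. Define
\begin{align*}
\mathcal A&=\Sym^{r-1}\mathcal V,&\mathcal G_1&=\mathcal K_{1/2}\otimes\MC_{\alpha}\big(\mathcal K_{-1/2-\alpha}\otimes\MC_{\alpha}\mathcal A\big),\\
\mathcal B&=\mathcal A\otimes\mathcal L,&\mathcal G_2&=\mathcal K_{-1/2}\otimes\MC_{-\alpha}\big(\mathcal K_{1/2+\alpha}\otimes\MC_{-\alpha}\mathcal B\big).
\end{align*}
The rules above give the following local monodromies. Each entry lists the blocks at $y=0$, $1$ and $\infty$, separated by semicolons. Exponents are multiplied by $12$, brackets are omitted for blocks of size one, and superscripts are multiplicities.
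\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|}\hline
&k=6&k=8&k=10\\ \hline
\mathcal A&[0]_3;\ 0^2,6;\ [6]_3&0^2,4,8;\ 0^2,6^2;\ [3]_4&0^2,4^2,8;\ 0^3,6^2;\ [4]_5\\
\MC_\alpha\mathcal A&0,[3]_2;\ 0^2,9;\ [3]_3&0^2,5,9;\ 0^2,7^2;\ [2]_4&0^2,5^2,9;\ 0^3,7^2;\ [3]_5\\
\mathcal G_1&0^2,[6]_2;\ 0^2,6^2;\ [3]_4&0^2,6,10;\ 0^2,6^2;\ [2]_4&0^3,6^2,10;\ 0^3,6^3;\ [3]_5,5\\ \hline
\mathcal B&[0]_3;\ 0,6^2;\ [0]_3&0,8^2,4;\ 0^2,6^2;\ [1]_4&0^2,8^2,4;\ 0^2,6^3;\ [2]_5\\
\MC_{-\alpha}\mathcal B&0^2,[9]_2;\ 0^2,3^2;\ [3]_4&0^2,7^2,3;\ 0^3,5^2;\ [2]_4,1&0^3,7^2,3;\ 0^3,5^3;\ [3]_5,1\\
\mathcal G_2&0^2,[6]_2;\ 0^2,6^2;\ [3]_4&0^3,6^2,2;\ 0^3,6^3;\ [2]_4,1,7&0^3,6^2,2;\ 0^3,6^3;\ [3]_5,1\\ \hline
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm_gal}]
The sheaf $\mathcal S=\Sym^{k-2}\mathcal V\otimes\mathcal L$ is a direct summand of $\mathcal A\otimes\mathcal B$. By \eqref{f_psi}, up to a constant factor,
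\[
f(\tau)\,\tau^i\,\mathrm d\tau=\psi_0^{k-2}\,\tau^i\,y^{2\alpha-1/2}(1-y)^{-1/2}\,\mathrm dy\qquad(0\leq i\leq k-2).
\]
So the local system of $\mathcal S$ is the one attached to the representation $\Sym^{k-2}\otimes\varepsilon$ of $\Gamma$, where $\varepsilon$ is the multiplier of $f$. This character is trivial on $\Gamma(6)$. Hence, up to twist, $\Hpar(\mathcal S)$ is the eigenspace for $\varepsilon$ or $\varepsilon^{-1}$ (depending on conventions) in the weight $k$ parabolic cohomology of the modular curve of level $6$. The form $g_k(\tau/d)$ has a non-zero component with each of these multipliers. By Deligne's construction \cite{Del1}, $\Hpar(\mathcal S)$ therefore contains a twist of $\rho_k$. As $g_k$ has no CM, $\rho_k$ is irreducible \cite{Rib}. Applying Lemma~\ref{lem_mc} twice, we find that a twist of $\rho_k$ is a subquotient of $\Hpar(\mathcal G_1\otimes\mathcal G_2)$.

Now consider the double cover $\varpi(t)=-(1-t)^2/4t$ of the $y$-line. It is ramified at $t=1$ over $y=0$ and at $t=-1$ over $y=1$, and it sends $t=0,\infty$ to $y=\infty$. By the table, $\varpi^*\mathcal G_i$ is unramified at $-1$ and has a pseudo-reflection at $1$. At both $0$ and $\infty$ it has the exponents $\mathbf e_i$ of $\mathcal G_i$ at $y=\infty$, with one block for each distinct exponent. The multiset
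\[
\mathbf e=\mathbf e_1\cup\mathbf e_2=\{\kappa^{(k)},\alpha,\beta\}
\]
is disjoint from $-\mathbf e$ modulo $\Z$. Hence $\varpi^*\mathcal G_i\cong\mathcal H(\mathbf e_i;-\mathbf e_i)$, and this sheaf is invariant under $\mathrm{inv}$.

By \eqref{conv}, $V(\mathbf e;-\mathbf e)$ surjects onto $\Hpar(\varpi^*(\mathcal G_1\otimes\mathcal G_2))$, which has $\Hpar(\mathcal G_1\otimes\mathcal G_2)$ as a direct summand. Finally $V(\mathbf e;-\mathbf e)=V(\kappa+\mathbf e;\kappa-\mathbf e)$, and modulo $\Z$ these are the parameters in the theorem.
\end{proof}

\end{document}
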